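# Sharp convergence rates for monotone schemes for conservation laws with discontinuous flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $L^1$ convergence rate of explicit monotone three-point schemes for scalar conservation laws with BV data and finitely many flux discontinuities, and more generally on finite networks with arbitrary monotone couplings. Every such scheme converges at rate $h^{1/4}$. For piecewise monotone fluxes, the Godunov and Engquist–Osher schemes converge at rate $h^{1/3}$. For uniformly convex or concave fluxes, the Godunov scheme converges at rate $h^{1/2}$. All three exponents are optimal.

## 1. Introduction

Consider $u_t+f(x,u)_x=0$, where $f$ is piecewise constant in $x$. The basic example is the traffic flux $k(x)u(1-u)$. Without flux discontinuities, monotone schemes converge at rate $h^{1/2}$ for BV data (Kuznetsov [18]), and this is optimal [20, 21]. With a discontinuity the total variation can blow up [1], so Kuznetsov's argument does not apply. Convergence is usually proved by compactness, which gives no rate.

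**Previous results.** To my knowledge, the best known estimates are the following.

- Wen and Jin [23] obtained the rate $1/2$ for linear advection with a jump in the speed. Badwaik and Ruf [7] obtained it for upwind schemes when $f_u\ge\alpha>0$.
- Cancès and Seguin [10] treated the Godunov scheme for a bell-shaped flux with a point constraint. They proved the rate $1/3$, and the rate $1/2$ conditionally on an additional BV bound. They also indicated an adaptation to discontinuous fluxes.
- Ghoshal, Towers and Vaidya [14] proved the rate $1/2$ for a class of fluxes of the special form $g(\beta(x,u))$, allowing infinitely many discontinuities. They record that for general BV data and non-monotone flux, the rate $1/2$ is not known even with a single discontinuity.
- Ghoshal and Towers [13] proved a rate $1/2$ for front tracking, an algorithm without numerical diffusion. For Hamilton–Jacobi equations on junctions there are $L^\infty$ estimates [15, 19], which correspond to the primitive of $u$.

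**New results.** We prove the following rates, for any monotone interface or junction coupling.

| Scheme | Fluxes | Optimal rate |
|---|---|---|
| any monotone scheme | Lipschitz | $h^{1/4}$ |
| Godunov, Engquist–Osher | Lipschitz, piecewise monotone | $h^{1/3}$ |
| Godunov | $C^2$, with $f'\neq0$ or $f''\neq0$ throughout | $h^{1/2}$ |

The question recorded in [14] therefore has two answers. The rate $1/2$ holds unconditionally for uniformly convex or concave fluxes, including the traffic flux. It is false in general, even for smooth strictly increasing fluxes with one interface. We do not treat infinitely many interfaces or time-dependent couplings.

**Method.** We build on two ideas in Ghoshal, Jana and Towers [12]. First, $\ell^1$-contraction gives time continuity, and hence BV bounds for the numerical flux and for Temple's singular mapping [22], regardless of the interfaces. Second, following Audusse and Perthame [6], one avoids traces by comparing with stationary discrete solutions instead of constants.

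We replace the stationary solution by *the numerical solution on another mesh*. Near an interface we match the two solutions by cell index, so the interface terms have a good sign whatever the coupling is. Away from the interfaces we match them by position.

## 2. Setting and results

Fix $T>0$ and a finite graph. Each edge is an interval $[0,\ell]$ carrying a law $u_t+f(u)_x=0$. The objects $\ell,f,g,N$ depend on the edge, which we omit from the notation. Norms and total variations are summed over the edges.

Fix $\lambda>0$ and put $\tau=\lambda h$. Give each edge $N$ cells $[(j-1)h,jh)$, where $|Nh-\ell|\le2h$. The scheme $u^{n+1}=Su^n$ is
$$
u_j^{n+1}=u_j^n-\lambda(F_j^n-F_{j-1}^n)\quad(1\le j\le N),\qquad F_j=g(u_j,u_{j+1})\quad(0<j<N).
$$
At a vertex, let $a=(a_1,\dots,a_m)$ be the values in the adjacent cells. The flux from the vertex into the $i$-th edge is $G_i(a)$. Thus $F_0=G_i(a)$ at a left end and $F_N=-G_i(a)$ at a right end. Let $u^h$ be the associated piecewise constant function of $(x,t)$, extended by zero in $x$. We assume:

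- **(H1)** $g(a,a)=f(a)$, and $g$ is nondecreasing in its first variable and nonincreasing in its second.
- **(H2)** $G_i$ is nondecreasing in $a_k$ for $k\ne i$, and $\sum_iG_i$ is nonincreasing in every variable.
- **(H3)** For arguments in $[0,1]$, $g$ and $G_i$ are bounded by $L$ and are $L$-Lipschitz in each variable. Moreover $\lambda L\le1/4$.
- **(H4)** $0\le u^h\le1$, $\operatorname{TV}u^h(0)\le V$, and $\|u^h(0)-u_0\|_1\le Vh$.

By (H1) and (H3), $f$ is $L$-Lipschitz. The first part of (H4) is the usual $L^\infty$ bound, normalized. It holds whenever the data lie between two discrete stationary solutions with values in $[0,1]$.

Hypothesis (H2) covers conservative monotone junctions, for which $\sum G_i=0$, and Dirichlet conditions with constant data. It covers every monotone interface flux $\mathcal G$, by taking $G=(-\mathcal G,\mathcal G)$. Examples are the couplings of [2, 3, 5, 16], and that of [4] with a constant constraint.

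Problems on $\mathbb R$ with data constant outside a compact set are included, by truncating outside the numerical domain of influence. Moving an interface to a neighbouring cell boundary translates $u^h$ by $O(h)$. By (3.5) below, this costs only $O(h^{1/2})$.

Let $\Psi(u)=\int_0^u|f'|$ be the singular mapping.

**Theorem 1.** *Under (H1)–(H4), $u^h$ converges to a limit $u$. For small $h$, the error $E(h)=\sup_{0\le t\le T}\|u^h(t)-u(t)\|_1$ satisfies the following bounds.*

*(a) $E(h)\le Ch^{1/4}$, where $C$ depends only on the graph and on $T,L,\lambda,V$.*

*(b) $E(h)\le Ch^{1/3}$ if each $f$ has finitely many intervals of monotonicity and $|g(a,b)-f(a)|\le K|\Psi(b)-\Psi(a)|$ for some $K$. The Godunov and Engquist–Osher fluxes satisfy this with $K=1$.*

*(c) $E(h)\le Ch^{1/2}$ if on each edge $g$ is the Godunov flux, $f\in C^2[0,1]$, and one of $f',f''$ has no zero. In this case $u\in BV((0,\ell)\times(0,T))$ on each edge.*

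By the Lax–Wendroff argument, $u$ is a Kružkov solution inside each edge and conserves mass at conservative vertices. Whenever a scheme is known to converge to a particular entropy solution, Theorem 1 estimates the distance to that solution.

**Theorem 2.** *Let $\varpi(h)>0$ tend to $0$ as $h\to0$. There are a strictly increasing convex $f\in C^\infty[0,1]$ and BV data for the problem with flux $u$ on $x<0$ and flux $f(u)$ on $x>0$, such that:*

*(i) the Godunov scheme has $\limsup_{h\to0}E(h)/(h^{1/3}\varpi(h))=\infty$;*

*(ii) with a Lax–Friedrichs flux on $x>0$, $\limsup_{h\to0}E(h)/(h^{1/4}\varpi(h))=\infty$.*

Thus the exponents in (a) and (b) are optimal. The exponent in (c) is optimal already without interfaces [21].

Throughout, $h$ is small and sums over $n$ run over $0\le n\tau\le T+1$. We write $\langle a,b\rangle$ for the closed interval between $a$ and $b$. An omitted time index is $n$.

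## 3. A priori estimates

By (H1), for $k\in\langle a,b\rangle$,
$$
g(a,b)\le f(k)\ \text{ if }a\le b,\qquad g(a,b)\ge f(k)\ \text{ if }a\ge b.\tag{3.1}
$$
The map $S$ is monotone, so $|Su-Sv|\le S(u\vee v)-S(u\wedge v)$. This is the Crandall–Majda inequality [11]:
$$
|Su-Sv|_j\le|u_j-v_j|-\lambda(Q_j-Q_{j-1}),\qquad Q_j=F_j(u\vee v)-F_j(u\wedge v).\tag{3.2}
$$
By (H2), the terms $Q_0$ and $-Q_N$ belonging to any one vertex have nonpositive sum. In particular, $S$ is an $\ell^1$-contraction. Note that (3.2) is local and does not involve $h$.

**Lemma 3.** *We have*
$$
\sum_{j=1}^N|F_j^n-F_{j-1}^n|\le C,\qquad \|u^h(t)-u^h(s)\|_1\le C(|t-s|+h).\tag{3.3}
$$
*If $f$ has $\nu$ intervals of monotonicity, then $\sum_j|\Psi(u^n_{j+1})-\Psi(u^n_j)|\le C\nu$.*

*Proof.* By contraction, $\|u^{n+1}-u^n\|_{\ell^1}\le\|u^1-u^0\|_{\ell^1}\le C$. This gives (3.3).

Let $\pi$ be the projection onto an interval of monotonicity. It suffices to bound the variation of $f(\pi u_j)$. Split the sequence $\pi u_j$ into alternately rising and falling runs, the $i$-th going from $m_i$ to $m_{i+1}$.

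Suppose $f$ is nondecreasing on the interval. Let $j_i$ be the first step of run $i$ at which $\pi u$ changes. Then $m_i\in\langle u_{j_i},u_{j_i+1}\rangle$. By (3.1), $F_{j_i}\le f(m_i)$ for a rising run and $F_{j_i}\ge f(m_i)$ for a falling run. Hence
$$
|f(m_{i+1})-f(m_i)|\le|F_{j_{i+1}}-F_{j_i}|
$$
for every run except the last, which contributes at most $L$. Now use (3.3). If $f$ is nonincreasing, use the last nontrivial step of each run and omit the first run. ∎

Put $\rho(j)=\min(j,N-j)$. Local bounds such as (3.4) go back to [9]. We also need the dissipation term in its proof.

**Lemma 4.** *For $t,n\tau\le T+1$, $M\ge4$ and $h\le\varepsilon\le1$,*
$$
\sum_{\rho(j)\ge M}|u^n_{j+1}-u^n_j|\le\frac C{Mh},\tag{3.4}
$$
$$
\operatorname{TV}u^h(t)\le Ch^{-1/2},\qquad\sup_{|\xi|\le\varepsilon}\|u^h(\cdot+\xi,t)-u^h(\cdot,t)\|_1\le C\sqrt\varepsilon.\tag{3.5}
$$

*Proof.* We may assume $M\le N$. Let $1\le d\le M/4$ and $w_j=u_{j+d}-u_j$. Write $F_{j+d}-F_j=\alpha_jw_j-\beta_jw_{j+1}$ with $\alpha_j,\beta_j\in[0,L]$. For $2\le j<N-d$,
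$$
w_j^{n+1}=\lambda\alpha_{j-1}w_{j-1}+(1-\lambda\alpha_j-\lambda\beta_{j-1})w_j+\lambda\beta_jw_{j+1}.\tag{3.6}
$$
The middle coefficient is at least $1/2$. Let $R_{j,d}\ge0$ be the sum of the absolute values of the three terms, minus $|w_j^{n+1}|$. Then
$$
|w_j^{n+1}|-|w_j|+\lambda(\Pi_j-\Pi_{j-1})=-R_{j,d},\qquad\Pi_j=\alpha_j|w_j|-\beta_j|w_{j+1}|.
$$
Since $|\Pi_j|\le|F_{j+d}-F_j|$, we have $\sum_j|\Pi_j|\le Cd$. Multiply by $\chi_j=\min\{1,(4\rho(j)/M-1)_+\}$ and sum by parts:
$$
\sum_j\chi_j|w_j^n|+\sum_{m<n}\sum_j\chi_jR_{j,d}^m\le dV+\frac{Cd}{Mh}\le\frac{Cd}{Mh}.\tag{3.7}
$$
The case $d=1$ gives (3.4). Taking $M\approx h^{-1/2}$ gives the bound on the total variation.

Finally, set $u^h$ to zero in the $M$ cells nearest each end. This changes it by $CMh$ in $L^1$ and leaves variation at most $C/(Mh)$. Taking $Mh\approx\sqrt\varepsilon$ completes the proof. ∎

We measure the numerical viscosity by
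$$
D(a,b)=\max_{k\in\langle a,b\rangle}|g(a,b)-f(k)|\le L|a-b|,\qquad D_j=D(u_j,u_{j+1}).
$$

**Lemma 5.** *We have $\tau\sum_n\sum_jD_j^n\le Ch^{-1/4}$. Under the assumptions of Theorem 1(b), this sum is at most $C$.*

*Proof.* In case (b), $D_j\le(K+1)|\Psi(u_{j+1})-\Psi(u_j)|$, and Lemma 3 applies. In general we show that, for $64\le M\le N$,
$$
\tau\sum_n\sum_{M\le\rho(j)<2M}D_j^n\le CM^{1/3}.\tag{3.8}
$$
Summing over dyadic $M\le h^{-3/4}$, and using (3.4) where $\rho(j)\ge h^{-3/4}$, then proves the lemma.

If $w_jw_{j+1}<0$, then $|F_{j+d}-F_j|=\alpha_j|w_j|+\beta_j|w_{j+1}|$. Cancellation in (3.6) gives $R_{j,d}\ge\min\{|w_j|,2\lambda\beta_j|w_{j+1}|\}$ and $R_{j+1,d}\ge\min\{|w_{j+1}|,2\lambda\alpha_j|w_j|\}$. Hence
$$
R_{j,d}+R_{j+1,d}\ge\min\{|w_j|,\ |w_{j+1}|,\ \lambda|F_{j+d}-F_j|\}.\tag{3.9}
$$

Let $J=\lfloor M^{2/3}\rfloor\le M/4$, and consider the indices in (3.8) with $D_j>0$. The interval $\langle u_j,u_{j+1}\rangle$ has length at least $D_j/L$. It therefore contains a subinterval of length $D_j/(2L)$ on which $|F_j-f|\ge D_j/2$. Let $U_j$ be the open middle third of this subinterval.

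Call $j$ *returning* if, for some $1\le d\le J$, the step from $u_{j+d}$ to $u_{j+d+1}$ has the direction opposite to step $j$, and $\langle u_{j+d},u_{j+d+1}\rangle$ meets $U_j$. For this $d$, the numbers $w_j$ and $w_{j+1}$ have opposite signs and modulus at least $D_j/(6L)$. By (3.1), $|F_{j+d}-F_j|\ge D_j/2$. Thus (3.9) gives $R_{j,d}+R_{j+1,d}\ge\lambda D_j/2$. By (3.7), the returning indices contribute at most
$$
C\sum_{d\le J}d/M\le CM^{1/3}
$$
to (3.8).

If $j<j'$ and $k\in U_j\cap U_{j'}$, then some step in $(j,j']$ crosses the level $k$ in the direction opposite to step $j$. If $j$ is not returning, this forces $j'-j>J$. So each $k\in[0,1]$ lies in at most $CM/J$ of the sets $U_j$ with $j$ non-returning. Since $|U_j|=D_j/(6L)$, these indices contribute at most $CM/J\le CM^{1/3}$. ∎

## 4. Comparing two meshes

Let $h/2\le h'\le h$ and $\tau'=\lambda h'$. In this section write $u=u^h$, $v=u^{h'}$ and
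$$
X(t,s)=\|u(t)-v(s)\|_1.
$$
Primes refer to $v$. It suffices to prove $\sup_{t\le T}X(t,t)\le Ch^\gamma$, with $\gamma=\frac14,\frac13,\frac12$ respectively. Repeated halving extends this bound to all $h'<h$. The family $u^h$ is then Cauchy, and $E(h)\le Ch^\gamma$.

### 4.1. Doubling the time variable

The next lemma is a variant of the doubling argument of [17, 18].

**Lemma 6.** *Let $\delta$ be small and $h\le\delta^2$. Suppose that bounded measurable functions $A,B,Z$ and $r\ge0$ satisfy, for times in $[0,T+1]$,*
$$
\frac{A(t+\tau,s)-A(t,s)}\tau+\frac{B(t,s+\tau')-B(t,s)}{\tau'}+\frac{Z(t+\tau,s+\tau')-Z(t,s)}\tau\le r(t)+r(s),\tag{4.1}
$$
$$
|A-X|\le C\delta,\quad|A-B|\le\delta\,(r(t)+r(s)),\quad|Z|\le C\delta^2,\quad\int_0^{T+1}r\le C\delta.\tag{4.2}
$$
*Then $X(t,t)\le C\delta$ for $t\le T$.*

*Proof.* Let $\omega$ be a standard mollifier supported in $[\delta,2\delta]$, and put
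$$
Y(t)=\int\big[A(t,s)\,\omega(s-t+\tau)+Z(t,s)\,\omega(s-t+\tau-\tau')\big]\,ds.
$$
By (3.3) and (4.2), $Y(t)=X(t,t)+O(\delta)$. Integrating (4.1) against $\omega(s-t)\,ds$ gives
$$
\frac{Y(t+\tau)-Y(t)}\tau+\int(A\kappa_1-B\kappa_2+Z\kappa_3)\,ds\le\int(r(t)+r(s))\,\omega(s-t)\,ds,
$$
where, with $\sigma=s-t$,
$$
\kappa_1=\frac{\omega(\sigma+\tau)-\omega(\sigma)}\tau,\quad\kappa_2=\frac{\omega(\sigma)-\omega(\sigma-\tau')}{\tau'},\quad\kappa_3=\frac{\omega(\sigma+\tau-\tau')-\omega(\sigma)}\tau.
$$
These kernels have mean zero, support in $[0,3\delta]$, and $L^1$ norm at most $C/\delta$. Moreover $\|\kappa_1-\kappa_2\|_1\le Ch/\delta^2\le C$. The integral on the left equals
$$
\int\big[(A-X(t,t))(\kappa_1-\kappa_2)+(A-B)\kappa_2+Z\kappa_3\big]\,ds.
$$
By (3.3) and (4.2), its norm in $L^1(0,T)$ is at most $C\delta$.

Now integrate over $t\in[0,t_1]$. The mean of $Y$ on $[t_1,t_1+\tau]$ exceeds its mean on $[0,\tau]$ by at most $C\delta$. Hence $X(t_1,t_1)\le X(0,0)+C\delta\le C\delta$. ∎

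### 4.2. Proof of Theorem 1(a) and (b)

Let $q(a,c)=\operatorname{sgn}(a-c)(f(a)-f(c))$. We first show that
$$
\big|g(a\vee c,b\vee d)-g(a\wedge c,b\wedge d)-q(a,c)\big|\le3\big(D(a,b)+D(c,d)\big).\tag{4.3}
$$
This is immediate if $(a-c)(b-d)>0$. Otherwise we may assume $a\ge c$ and $b\le d$. Then $\langle a,b\rangle$ and $\langle c,d\rangle$ intersect. Writing $\Sigma=D(a,b)+D(c,d)$, we get $|g(a,b)-g(c,d)|\le\Sigma$ and $|f(a)-f(c)|\le2\Sigma$. Both $g(a,d)$ and $g(c,b)$ lie between $g(c,d)$ and $g(a,b)$, so (4.3) follows.

Put $\mathcal D=h^{-1/4}$ in case (a) and $\mathcal D=1$ in case (b). Set
$$
\delta=(h\mathcal D)^{1/3},\qquad\varepsilon=\delta^2.
$$
By Lemma 5 and averaging, there is an integer $1\le p\le\lceil\varepsilon/h\rceil$ such that
$$
r_0=\sum_{\rm edges}(D_p+D_{N-p}+D'_p+D'_{N'-p})\quad\text{satisfies}\quad\int_0^{T+1}r_0\le\frac{C\mathcal Dh}\varepsilon=C\delta.
$$
On each edge let $\mathcal B=q(u_{N-p},v_{N'-p})-q(u_p,v_p)$. Here and below, $u$ is evaluated at time $t$ and $v$ at time $s$.

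*Near the vertices.* Match the cells by index:
$$
Z(t,s)=h\sum_{\rm edges}\sum_{j=1}^p\big(|u_j-v_j|+|u_{N+1-j}-v_{N'+1-j}|\big).
$$
The two schemes have the same $\lambda$, so (3.2) applies to these pairs. The vertex terms have nonpositive sum. Using (4.3) at the remaining cell boundaries, we get
$$
\frac{Z(t+\tau,s+\tau')-Z(t,s)}\tau\le\sum_{\rm edges}\mathcal B+3r_0(t)+3r_0(s).\tag{4.4}
$$

*Inside the edges.* For $x\in\mathbb R$ let $\tilde u(x)=u_j$, where $j$ is the projection of $\lfloor x/h\rfloor$ onto $[p,N-p]$. Define $\tilde v$ likewise, using $h'$ and $[p,N'-p]$. For almost every $\xi$, adding the jumps of $x\mapsto q(\tilde u(x),\tilde v(x-\xi))$ gives
$$
\mathcal B=\sum_{j=p+1}^{N-p}\big[q(u_j,k)-q(u_{j-1},k)\big]_{k=\tilde v(jh-\xi)}+\sum_{l=p+1}^{N'-p}\big[q(v_l,k)-q(v_{l-1},k)\big]_{k=\tilde u(lh'+\xi)}.\tag{4.5}
$$
Let $\theta$ be a standard mollifier supported in $[-\varepsilon,\varepsilon]$, and define
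$$
A=\sum_{\rm edges}\sum_{j=p+1}^{N-p}h\int|u_j-\tilde v(y)|\,\theta(jh-y)\,dy,\qquad B=\sum_{\rm edges}\sum_{l=p+1}^{N'-p}h'\int|v_l-\tilde u(x)|\,\theta(x-lh')\,dx.
$$
Apply (3.2) to $u$ and the constant $k=\tilde v(y)$, and replace $Q_j$ by $q(u_j,k)$. By (4.3) and summation by parts, the resulting error in the difference quotient of $A$ is at most
$$
3r_0(t)+C\frac h\varepsilon\sum_{\rm edges}\sum_jD_j(t).
$$
Treat $B$ in the same way. By (4.5), integrated against $\theta(\xi)\,d\xi$, the main terms add up to $-\sum\mathcal B$. They cancel the main term of (4.4). This proves (4.1) with
$$
r=C\Big(\delta+r_0+\frac h\varepsilon\sum_{\rm edges}\Big(\sum_jD_j+\sum_lD'_l\Big)\Big),\qquad\int_0^{T+1}r\le C\delta.
$$

*Verification of (4.2).* Clearly $|Z|\le Cph\le C\delta^2$. By (3.5), $\tilde u$ and $\tilde v$ are within $C\sqrt\varepsilon$ of $u$ and $v$ in $L^1(0,\ell)$. They also satisfy the translation bound in (3.5) for $|\xi|\le2\varepsilon$. Therefore
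$$
W=\sum_{\rm edges}\int_0^\ell\!\!\int_0^\ell|\tilde u(x)-\tilde v(y)|\,\theta(x-y)\,dy\,dx
$$
satisfies $|W-X|\le C\delta$.

In $A$, write the factor $h$ as $\int_{jh}^{(j+1)h}dx$ and replace $\theta(jh-y)$ by $\theta(x-y)$. The difference of these kernels has mean zero in $y$, has size at most $Ch/\varepsilon^2$, and vanishes for $|x-y|>2\varepsilon$. Subtracting $|u_j-\tilde v(x)|$ from the integrand, we obtain
$$
|A-W|\le C\varepsilon+\frac{Ch}{\varepsilon^2}\sum_{\rm edges}\iint_{|x-y|\le2\varepsilon}|\tilde v(x)-\tilde v(y)|\,dy\,dx\le C\Big(\delta^2+\frac h\delta\Big).
$$
The term $C\varepsilon$ accounts for the ends of the edges. Since $h\le\delta^3$, this gives $|A-W|\le C\delta^2$. Likewise $|B-W|\le C\delta^2$, so (4.2) holds.

Lemma 6 gives $X(t,t)\le C\delta$. This is $Ch^{1/4}$ in case (a) and $Ch^{1/3}$ in case (b). ∎

### 4.3. Proof of Theorem 1(c)

We use the following estimate, proved in Section 5.

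**Proposition 7.** *Under the assumptions of Theorem 1(c), $\int_0^{T+1}\operatorname{TV}u^h(t)\,dt\le C$.*

For $0<j<N$, let $u_j^*\in\langle u_j,u_{j+1}\rangle$ be the value at $x=0-$ of the Riemann solution with data $(u_j,u_{j+1})$. Then $F_j=f(u_j^*)$. We claim that (3.2) holds with $Q_j$ replaced by $q(u_j^*,v_j^*)$ for $0<j<N$.

Write $(Su)_j=\frac12(u_j^R+u_j^L)$, where
$$
u_j^R=u_j-2\lambda(F_j-f(u_j)),\qquad u_j^L=u_j-2\lambda(f(u_j)-F_{j-1}).
$$
For $0<j<N$, the numbers $u_j^R$ and $u_{j+1}^L$ are the averages of the Riemann solution at time $\tau$ over $(-h/2,0)$ and $(0,h/2)$. Two entropy solutions $U,\hat U$ satisfy $|U-\hat U|_t+q(U,\hat U)_x\le0$ [17]. Integrating this over the half cells gives
$$
\begin{aligned}
|u_j^R-v_j^R|&\le|u_j-v_j|-2\lambda\big(q(u_j^*,v_j^*)-q(u_j,v_j)\big),\\
|u_{j+1}^L-v_{j+1}^L|&\le|u_{j+1}-v_{j+1}|-2\lambda\big(q(u_{j+1},v_{j+1})-q(u_j^*,v_j^*)\big).
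\end{aligned}
$$
Since $4\lambda L\le1$, the maps $u\mapsto u_1^L$ and $u\mapsto u_N^R$ are monotone. They therefore satisfy the same inequalities with $Q_0$ and $Q_N$ in place of the starred terms. Averaging proves the claim.

Now repeat the construction of Section 4.2 with $p=1$, $\varepsilon=h$ and $\delta=\sqrt h$. Use the starred states in $\mathcal B$, $\tilde u$, $\tilde v$ and (4.5). Keep the cell values $u_j,v_l$ where they appear explicitly in $A,B,Z$. No flux has to be replaced, so the left side of (4.1) is nonpositive.

We have $|Z|\le Ch$. Each starred state lies between two neighbouring cell values, so
$$
|A-X|+|B-X|\le Ch\big(1+\operatorname{TV}u(t)+\operatorname{TV}v(s)\big).
$$
By (3.5) this is at most $C\delta$. By Proposition 7, (4.2) holds with $r=C\delta(1+\operatorname{TV}u+\operatorname{TV}v)$. Lemma 6 gives $X(t,t)\le C\sqrt h$. The BV regularity of the limit follows from Proposition 7 and (3.3). ∎

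## 5. Proof of Proposition 7

Fix an edge. If $f'$ has no zero, Lemma 3 suffices. So assume that $f'$ has a zero and $f''$ has none.

The hypotheses are invariant under replacing $u$ by $1-u$ on the whole graph, and under reversing an edge. Each operation exchanges convexity and concavity, so we may assume that $f$ is convex. Subtract constants from the state and the flux on this edge so that $f(0)=f'(0)=0$. Then $|u_j|\le1$ and $\mu\le f''\le\Lambda$, where we may take $0<\mu\le L$. With $y_j=u_j\vee0$ and $z_j=u_j\wedge0$,
$$
F_j=\max\{f(y_j),f(z_{j+1})\}\qquad(0<j<N).
$$
Performing both operations exchanges $y$ and $-z$. It therefore suffices to bound the variation of $y$. Note that, for $2\le j<N$,
$$
F_{j-1}\ne f(y_{j-1})\quad\Longrightarrow\quad u_j<0\ \text{ and }\ u_j^{n+1}\le u_j+\lambda f(u_j)\le0.\tag{5.1}
$$

**Step 1: upward variation moves to the right.** For $a,b\ge0$ let $H(a,b)=b-\lambda(f(b)-f(a))$. This function is nondecreasing in both variables and takes values in $\langle a,b\rangle$. For $3\le j<N$ put $a=y_{j-2}\wedge y_{j-1}$, $b=y_{j-1}$ and $c=y_{j-1}\vee y_j$. Then
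$$
y_j^{n+1}>0\quad\Longrightarrow\quad y_j^{n+1}\le H(b,c)\ \text{ and }\ y_{j-1}^{n+1}\ge H(a,b).\tag{5.2}
$$
The first inequality follows from monotonicity and $u\le y$. The second is trivial if $b=0$. If $b>0$, then $F_{j-2}=f(y_{j-2})$, and $F_{j-1}=f(b)$ by (5.1). Hence $u_{j-1}^{n+1}=H(y_{j-2},b)\ge H(a,b)$.

For $\phi=\mathrm{id}$ or $\phi=f$, define
$$
\bar y_j=y_j-\lambda\big(f(y_j)-f(y_{j-1})\big)_+,\quad p_j=\big(\phi(y_j)-\phi(y_{j-1})\big)_+,\quad\Phi_j=\phi(y_j)-\phi(\bar y_j)\in[0,p_j].
$$
We have $\phi(H(b,c))-\phi(b)=p_j-\Phi_j$ and $\phi(b)-\phi(H(a,b))=\Phi_{j-1}$. So (5.2) gives
$$
p_j^{n+1}\le p_j-\Phi_j+\Phi_{j-1}\qquad(3\le j<N).\tag{5.3}
$$
Summing, for $2\le i<j<N$,
$$
\sum_{i<l\le j}p_l^n+\sum_{m<n}\Phi_j^m\le C+\sum_{m<n}\Phi_i^m.\tag{5.4}
$$
By Lemma 3, $\sum_i\Phi_i^m\le C$, and there are $O(N)$ time steps. Hence the right side of (5.4) is at most $C$ for some $i\in[N/6,N/4]$.

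Taking $\phi=f$ and reflecting, we obtain, with $\bar z_j=z_j+\lambda(f(z_j)-f(z_{j+1}))_+$,
$$
\sum_n\big(f(z_j^n)-f(\bar z_j^n)\big)\le C\qquad(2\le j\le2N/3).\tag{5.5}
$$
The terms of this sum are nonnegative.

**Step 2: tails.** Take $\phi=\mathrm{id}$ and put $P^n(i)=\sum_{i<j<N}p_j^n$. We claim that, for $i\ge2$,
$$
P^n(i)\le C\qquad\text{if }i\ge N/3,\ \text{ or }i\ge n+1,\ \text{ or }u_i^n<0.\tag{5.6}
$$
The first case follows from (5.4). By (5.3), $P^{n+1}(i)\le P^n(i)+\Phi_i\le P^n(i-1)$, which gives the second.

In the third case we prove $P^n(i)\le V$ by induction on $n$. Let $u_i^{n+1}<0$, where we may assume $i\le N-2$. If $u_i^n<0$, then $\Phi_i=0$ and $P^{n+1}(i)\le P^n(i)\le V$. If $u_i^n\ge0$, then $F_i\ne f(u_i)$, since otherwise $u_i^{n+1}\ge u_i-\lambda f(u_i)\ge0$. By (5.1), $u_{i+1}^n<0$ and $y_{i+1}^{n+1}=0$. Hence
$$
P^{n+1}(i)=P^{n+1}(i+1)\le P^n(i+1)\le V.
$$

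**Step 3: a one-sided estimate at the boundary.** This is a weighted version of the discrete Oleinik estimate; compare [8]. Fix an integer $A_0\ge\max\{2,\,4\Lambda/\mu,\,2/(\lambda\mu)\}$. We claim that
$$
y_j^n-y_{j-1}^n\le A_0\Big(\frac{y_j^n}j+\frac1n\Big)\qquad(2\le j<N,\ n\ge1).\tag{5.7}
$$
This is trivial if $j\le A_0$ or $n\le A_0$. Assume it at some time $n\ge A_0$, and let $j>A_0$ and $y_j^{n+1}>0$. With $a,b,c$ as in Step 1, put
$$
\vartheta=1-A_0/j,\qquad\sigma=\vartheta(c-b),\qquad\sigma_*=A_0(b/j+1/n)\le2.
$$
The induction hypothesis gives $0\le\sigma\le\sigma_*$ and $b-a\le\sigma_*+2A_0b/j^2$. By convexity,
$$
\vartheta H(b,c)-H(a,b)\le\sigma-\lambda f'(b)\sigma-\frac{\lambda\mu}2\sigma^2-\frac{A_0b}j+\lambda f'(b)\Big(\sigma_*+\frac{2A_0b}{j^2}\Big).
$$
The right side is increasing in $\sigma\in[0,2]$. Using $\sigma\le\sigma_*$ and $f'(b)\le\Lambda b$, we bound it by
$$
\frac{A_0}n-\frac{\lambda\mu A_0^2}2\Big(\frac{b^2}{j^2}+\frac1{n^2}\Big)+\frac{2\lambda\Lambda A_0b^2}{j^2}\le\frac{A_0}n-\frac{A_0}{n^2}\le\frac{A_0}{n+1}.
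$$
Together with (5.2), this proves (5.7) at time $n+1$.

**Step 4: variation of the flux in time.** On every edge define
$$
w^n=(u^{n+1}-u^n)_+,\qquad\Gamma_j^n=F_j(u^n\vee u^{n+1})-F_j(u^n),\qquad\bar\Gamma_j=\sum_n\Gamma_j^n.
$$
Monotonicity gives $w_j^{n+1}\le w_j^n-\lambda(\Gamma_j^n-\Gamma_{j-1}^n)$. Summing, we get $\bar\Gamma_j\le\bar\Gamma_i+C$ for $0\le i<j\le N$.

By (3.3), $\sum_{0<j<N}|\Gamma_j^n|\le C$. So each edge has an interior index with $|\bar\Gamma_j|\le C$. Consequently $\bar\Gamma_0\ge-C$ and $-\bar\Gamma_N\ge-C$ on every edge. By (H2), these quantities have nonpositive sum at each vertex, so each is also bounded above. Thus $\bar\Gamma_j\le C$ for all $j$.

Return to the fixed edge, and suppose that $\Gamma_j^n<0$ with $1\le j\le N/2$. Then $F_j\ne f(y_j)$, so $u_{j+1}<0$, $F_j=f(z_{j+1})$ and $F_{j+1}=f(z_{j+2})$. It follows that $u_{j+1}^n\vee u_{j+1}^{n+1}=\bar z_{j+1}\le0$, and hence $\Gamma_j^n\ge f(\bar z_{j+1})-f(z_{j+1})$. By (5.5) and the upper bound on $\bar\Gamma_j$,
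$$
\sum_n|\Gamma_j^n|\le C\qquad(1\le j\le N/2).\tag{5.8}
$$

**Step 5: conclusion.** The variation of a sequence in $[0,1]$ is at most $1$ plus twice its upward variation, and the same holds for the downward variation.

Fix $n$, and let $m$ be the least $i\ge2$ satisfying one of the conditions in (5.6). The variation of $y$ beyond $m$ is then at most $C$. For $j<m$, write
$$
y_j=y_j\wedge\kappa_j+y_j\vee\kappa_j-\kappa_j,\qquad\kappa_j=(j/N)^{1/4}.
$$

For the small values, (5.7) implies $y_j\wedge\kappa_j-y_{j-1}\le A_0(\kappa_j/j+1/n)$. Since $2\le j<m$ forces $j\le n$, the upward variation of $y\wedge\kappa$ on this range is at most
$$
1+A_0\sum_{2\le j<m}\Big(\frac{\kappa_j}j+\frac1n\Big)\le C.
$$

For the large values, the downward steps of $y\vee\kappa$ are $s_j=(y_{j-1}-y_j\vee\kappa_j)_+$. Let $3\le j\le m-2$ and $s_j>0$. Then $u_{j-1},u_j,u_{j+1}\ge0$, so
$$
w_j=\lambda\big(f(u_{j-1})-f(u_j)\big)\ge\lambda\mu\kappa_js_j,\qquad u_j^{n+1}\ge H(\kappa_j,0)\ge\tfrac12\lambda\mu\kappa_j^2.
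$$
Therefore
$$
\Gamma_j^n=f(u_j^{n+1})-f(u_j)\ge\tfrac12\mu\,u_j^{n+1}w_j\ge\tfrac14\lambda^2\mu^3\kappa_j^3s_j.
$$
The boundedly many remaining indices contribute $O(1)$. Hence
$$
\operatorname{TV}y^n\le C+C\sum_{1\le j\le N/2}\kappa_j^{-3}|\Gamma_j^n|.
$$
By (5.8), $\tau\sum_n\operatorname{TV}y^n\le C+C\tau\sum_{j\le N}(N/j)^{3/4}\le C$. ∎

## 6. Proof of Theorem 2

In the example, the interface converts small fast waves into large slow waves of very short wavelength, which numerical diffusion erases.

**Construction.** Choose a decreasing sequence $c_k\le4^{-k^2-2}$, $k\ge1$, with $1/c_k$ an integer. Let $I_k=[4^{-k},2\cdot4^{-k}]$. Set $f(0)=0$, $f'=c_k$ on $I_k$, and $f'=c_1$ on $[1/2,1]$. In the gaps, interpolate $f'$ by rescaled copies of one smooth monotone step function. Then $f\in C^\infty[0,1]$ is convex and strictly increasing, with $f'\le1$.

Divide $J_k=[1-2^{1-k},1-2^{-k})$ into $2/c_k$ equal intervals. On these, let $b(t)$ alternate between the two endpoints of $I_k$. Put
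$$
u_0=0\ \text{ on }(-\infty,-1],\qquad u_0(x)=f(b(-x))\ \text{ on }(-1,0),\qquad u_0=\tfrac12\ \text{ on }(0,\infty).
$$
The $k$-th block contributes $O(4^{-k})$ to $\operatorname{TV}u_0$. So $\operatorname{TV}u_0$ is bounded independently of the sequence $(c_k)$.

Take $T=2$, $L=2$, $\lambda=1/8$, and cell averages as initial data. Use the upwind flux on $x<0$ and at $x=0$. On $x>0$ use either the Godunov flux $g(a,a')=f(a)$ or the Lax–Friedrichs flux
$$
g(a,a')=\tfrac12\big(f(a)+f(a')\big)+a-a'.
$$
The states $(0,0)$ and $(f(1),1)$ are stationary for both schemes and bound the data. Thus (H1)–(H4) hold, with constants independent of $(c_k)$.

**The exact solution.** The limit is a weak solution and a Kružkov solution on each side. Both fluxes are increasing, so by Lemma 3 its flux is BV in $x$ and has traces at $x=0$. Such a solution is unique. Indeed, for two of them, $q$ is the modulus of the difference of their fluxes, which is continuous across $x=0$ by the Rankine–Hugoniot condition. Kružkov's inequality then gives $L^1$-contraction.

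On $x<0$ the solution is the translate of $u_0$. On $x>0$ it has boundary value $b(t)$ for $t<1$ and $0$ afterwards. During $J_k$ the interface emits contact discontinuities of speed $c_k$. Consecutive blocks are separated by rarefactions with speeds in $[c_{k+1},c_k]$. No waves meet, so
$$
u(x,t)=b(t-x/c_k)\qquad\text{for }x>0,\ t-x/c_k\in J_k.
$$

Fix $k$ and write $c=c_k$. For $1\le t\le2$, the interval $(0,2c)$ contains $1/c$ periods of a square wave with amplitude $4^{-k}$ and half-period $\zeta=2^{-k-1}c^2$. Let $\pi$ be the projection onto $I_k$, and let $\mathcal V(t)$ be the variation of $\pi u^h(t)$ on $(0,2c)$. Comparing the square wave with its translate by $\zeta$ gives
$$
4^{-k}\zeta/c\le2\|u(t)-u^h(t)\|_1+\zeta\,\mathcal V(t).
$$
Consequently
$$
\int_1^2\mathcal V\,dt\le\frac{4^{-k}}{2c}\quad\Longrightarrow\quad E(h)\ge8^{-k-1}c.\tag{6.1}
$$

**Lax–Friedrichs.** Here $D_j\ge\frac12|u_{j+1}-u_j|$. Lemma 5 gives $\int_1^2\mathcal V\le C_0h^{-1/4}$, with $C_0$ independent of $(c_k)$. So (6.1) applies at $h_k=(2C_04^kc_k)^4$ for large $k$, and
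$$
E(h_k)\ge C^{-1}32^{-k}h_k^{1/4}.\tag{6.2}
$$

**Godunov.** Let $h\le c$ and $\beta=2\cdot4^{-k}$. On $x>0$ put $y_j=u_j\wedge\beta$, $y_0=0$ and $\Delta_j=f(y_j)-f(y_{j-1})$. The scheme is monotone and the inflow is nonnegative, so $y_j^{n+1}\ge y_j-\lambda\Delta_j$. On $[0,\beta]$ define
$$
\eta(y)=\tfrac12(\beta-y)^2,\qquad\psi(y)=\int_0^y(\beta-\xi)f'(\xi)\,d\xi\in[0,c].
$$
Since $0\le f'\le c$ there,
$$
\psi(y_j)-\psi(y_{j-1})-(\beta-y_j)\Delta_j=\int_{y_{j-1}}^{y_j}(y_j-\xi)f'(\xi)\,d\xi\ge\frac{\Delta_j^2}{2c}.
$$
As $\eta$ is decreasing and $\lambda c\le1/2$, expanding $\eta(y_j-\lambda\Delta_j)$ yields
$$
\eta(y_j^{n+1})\le\eta(y_j)+\lambda\big(\psi(y_j)-\psi(y_{j-1})\big)-\frac{\lambda\Delta_j^2}{4c}.
$$
Multiply by $h$, and sum over $1\le j\le\lceil2c/h\rceil$ and $n\tau\le2$. This gives $\tau\sum_{n,j}(\Delta_j/c)^2\le20$.

Since $|\pi u_j-\pi u_{j-1}|\le|\Delta_j|/c$ for $j\ge2$, the Cauchy–Schwarz inequality gives $\int_1^2\mathcal V\le8\sqrt{c/h}$. So (6.1) applies at $\hat h_k=16^{k+2}c_k^3\le c_k$, and
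$$
E(\hat h_k)\ge C^{-1}32^{-k}\hat h_k^{1/3}.\tag{6.3}
$$

Finally, choose the $c_k$ so small that $\varpi(h_k)\le64^{-k}$ and $\varpi(\hat h_k)\le64^{-k}$. Then (6.2) and (6.3) prove the theorem. ∎
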